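\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for the Characterization and\\ Linear-time Recognition of Paired Threshold Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The edges of a paired threshold graph are determined by vertex weights, through a lower bound on the sum of two weights and an upper bound on their difference.  Rong, Cao, and Wang characterized these graphs by broom orderings and recognized them in linear time.  We give short proofs of both results.  They rest on one observation: a graph belongs to the class exactly when its adjacency matrix has the consecutive ones property for some choice of the diagonal in which the vertices with a zero have nested neighborhoods.  Vertex degrees lead to at most two choices that have to be tested.
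\end{abstract}

\section{Introduction}

A graph $G$ is a \emph{paired threshold graph} if there are positive vertex weights $w$ and positive numbers $T_+$ and $T_-$ such that distinct vertices $u$ and $v$ are adjacent exactly when
\begin{equation}\label{eq:def}
  w(u) + w(v) \ge T_+ \quad\text{and}\quad |w(u) - w(v)| \le T_-.
\end{equation}
The first inequality alone defines threshold graphs~\cite{chvatal-77}, and the second alone defines unit interval graphs~\cite{roberts-69}.  The common generalization is due to Ravanmehr et al.~\cite{ravanmehr-18}, who described it by a decomposition into distance layers and recognized it in polynomial time.

Rong, Cao, and Wang~\cite{rong-19} studied the ordering of the vertices by weight.  It starts with an independent set and continues with a unit interval graph, and they captured the way the two parts meet in the notion of a broom ordering (Definition~\ref{def:broom}).  They obtained the following characterization.

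\begin{theorem}[\cite{rong-19}]\label{thm:broom}
  The paired threshold graphs are exactly the graphs that have a broom ordering.  In particular, they are interval graphs.
\end{theorem}

The hard direction is to turn an ordering into weights.  Our weights follow the plan of~\cite{rong-19}: the independent set gets evenly spaced weights, and every other vertex is placed according to its earliest neighbor, as is also done in~\cite{ravanmehr-18}.  The proof in~\cite{rong-19} first reduces to connected graphs, and then checks five formulas case by case, once for monotonicity and once for adjacency.  We observe that the position of the earliest neighbor first falls and then rises along the ordering.  A single invariant then replaces the case analysis, and connectivity plays no role.

Their second result is algorithmic.

\begin{theorem}[\cite{rong-19}]\label{thm:recognition}
  Paired threshold graphs can be recognized in $O(n+m)$ time, where the input graph has $n$ vertices and $m$ edges.
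\end{theorem}

The difficulty is to find the independent set.  In~\cite{rong-19} it is read from an end of a clique path.  This requires a theory of canonical partitions, a structure theorem for all clique paths of the graph, and a separate treatment of universal vertices through forbidden subgraphs.  The set is then checked by a procedure that depends on the uniqueness of umbrella orderings.

Our proof has none of these steps.  Roberts~\cite{roberts-68} showed that unit interval graphs are the graphs whose closed neighborhoods can all be made consecutive.  We show that paired threshold graphs arise when some vertices may use their \emph{open} neighborhoods instead, provided that these form a chain.  In matrix terms, we choose the diagonal of the adjacency matrix; Kobayashi et al.~\cite{kobayashi-22} use a related device for double-threshold graphs.  With this formulation the independent set need not be found exactly.  If $N(x)\subseteq N(y)$ for another vertex $y$, then $N(x)$ is consecutive automatically.  We collect enough such vertices by comparing degrees, and at most one of them has to be discarded.  The only subroutine is the classical consecutive ones test, which takes the place of the recognition algorithms for interval graphs and unit interval graphs called in~\cite{rong-19}.  No result of~\cite{ravanmehr-18} or~\cite{rong-19} is used.

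\section{Preliminaries}

Graphs are finite, simple, and undirected.  We write $N(v)$, $N[v]$, and $d(v)$ for the open neighborhood, the closed neighborhood, and the degree of a vertex $v$.  For a vertex set $X$, let $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$.  The set $X$ is \emph{nested} if the sets $N(v)$, $v\in X$, form a chain under inclusion.  A vertex $x$ is \emph{dominated} if $N(x)\subseteq N(y)$ for some $y\ne x$.  Such $x$ and $y$ are nonadjacent, because $y\notin N(y)$.  In particular, nested sets are independent.

A set is \emph{consecutive} in an ordering if it contains every element lying between two of its members.  An ordering of $V(G)$ is an \emph{umbrella ordering} if $x<y<z$ and $xz\in E(G)$ imply $xy,yz\in E(G)$; equivalently, if all closed neighborhoods are consecutive.  In an umbrella ordering, the earlier neighbors of a vertex form a clique, and so do its later neighbors.

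The two standard facts below serve only to translate between the names of graph classes and these notions.

\begin{proposition}[\cite{looges-93,chvatal-77}]\label{prop:standard}
  A graph has an umbrella ordering if and only if it is a unit interval graph.  A graph whose vertex set is partitioned into a clique and an independent set $I$ is a threshold graph if and only if $I$ is nested.
\end{proposition}

The algorithm calls the consecutive ones test of Booth and Lueker.

\begin{theorem}[\cite{booth-76}]\label{thm:c1p}
  Given $k$ subsets of an $n$-element set, of total size $f$, one can decide in $O(n+k+f)$ time whether some ordering of the elements makes all the subsets consecutive.
\end{theorem}

\section{Characterization}

\begin{definition}[\cite{rong-19}]\label{def:broom}
  An ordering $v_1,\ldots,v_n$ of $V(G)$ is a \emph{broom ordering} if the following hold for some $p\in\{0,\ldots,n\}$, where $I=\{v_1,\ldots,v_p\}$ and $U=V(G)\setminus I$.
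  \begin{enumerate}[(B1)]
  \item If $x<y<z$ and $xz\in E(G)$, then $yz\in E(G)$.
  \item For each $v\in I$, the set $N(v)$ is a consecutive subset of $U$.
  \item The restriction to $U$ is an umbrella ordering of $G[U]$.
  \end{enumerate}
\end{definition}

We begin with the weights.  They use equal thresholds, $T_+=T_-=T$.  For $w(u)\le w(v)$, the two inequalities in~\eqref{eq:def} then merge into one, namely $w(u)\ge |w(v)-T|$.

\begin{lemma}\label{lem:weights}
  A graph with a broom ordering is a paired threshold graph and an interval graph.
\end{lemma}
\begin{proof}
  Let $s(j)$ be the least index of a vertex in $N[v_j]$.  By (B1), for $i<j$ we have $v_iv_j\in E(G)$ if and only if $i\ge s(j)$.  So the intervals $[s(j),j]$ represent $G$.

  Let $T=2p+2$, and let $w_i=i$ for $0\le i\le p$.  It suffices to extend this to an increasing sequence $w_0<w_1<\cdots<w_n$ with
  \begin{equation}\label{eq:invariant}
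    w_{s(j)-1}<|w_j-T|<w_{s(j)}\qquad\text{for all } j>p.
  \end{equation}
  Indeed, give $v_i$ the weight $w_i$, and let $i<j$.  If $j\le p$, then $w_i+w_j<T$ and $v_iv_j\notin E(G)$.  If $j>p$, then \eqref{eq:invariant} says that $w_i\ge |w_j-T|$ if and only if $i\ge s(j)$.  We may assume $p<n$.

  We claim that $s(k)\le\max\{s(j),s(\ell)\}$ whenever $p<j<k<\ell$.  Let $i$ be this maximum.  We may assume $i<k$, and then $v_iv_\ell\in E(G)$.  If $i>p$, then $v_iv_k\in E(G)$ by (B3).  If $i\le p$, then $v_iv_j$ is an edge too, and $v_iv_k\in E(G)$ by (B2).  This proves the claim.  Consequently, if $q$ minimizes $s$ on $\{p+1,\ldots,n\}$, then
  \[
    p+1\ge s(p+1)\ge\cdots\ge s(q)\le\cdots\le s(n).
  \]

  For $p<j\le q$, let $w_j=T-s(j)+\frac{j}{n+1}$.  These numbers increase and exceed $p+1$.  They satisfy~\eqref{eq:invariant}, because
  \[
    w_{s(j)-1}=s(j)-1<T-w_j<s(j)\le w_{s(j)}.
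  \]
  For $j=q+1,\ldots,n$ in turn, choose any $w_j$ with
  \[
    \max\{w_{j-1},\,T+w_{s(j)-1}\}<w_j<T+w_{s(j)},
  \]
  which keeps the sequence increasing and gives~\eqref{eq:invariant}.  If $s(j)=j$, the upper bound is no constraint.  Otherwise there is room for $w_j$, because~\eqref{eq:invariant} for $j-1$ gives $w_{j-1}<T+w_{s(j-1)}\le T+w_{s(j)}$.
\end{proof}

Figure~\ref{fig:example} shows an example.  The next definition is the one on which our algorithm is built.

\begin{definition}\label{def:bristle}
  An ordering of $V(G)$ \emph{fits} a set $I\subseteq V(G)$ if $N(v)$ is consecutive for every $v\in I$, and $N[v]$ is consecutive for every $v\notin I$.  A \emph{bristle set} is a nested set that some ordering fits.
\end{definition}

The definition does not prescribe where $I$ lies in the ordering, and so Theorem~\ref{thm:c1p} applies to it directly.  The empty set is a bristle set precisely when $G$ is a unit interval graph.

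\begin{figure}[ht]
  \centering\small
  $\begin{array}{c|ccccccc|c|l}
        & v_1 & v_2 & v_3 & v_4 & v_5 & v_6 & v_7 & s(j) & w_j\\ \hline
    v_1 & \mathbf{0} & & & 1 & 1 & & & 1 & 1\\
    v_2 & & \mathbf{1} & 1 & 1 & 1 & 1 & & 2 & 2.25\\
    v_3 & & 1 & \mathbf{1} & 1 & 1 & 1 & & 2 & 2.375\\
    v_4 & 1 & 1 & 1 & \mathbf{1} & 1 & 1 & & 1 & 3.5\\
    v_5 & 1 & 1 & 1 & 1 & \mathbf{1} & 1 & 1 & 1 & 3.625\\
    v_6 & & 1 & 1 & 1 & 1 & \mathbf{1} & 1 & 2 & 6\\
    v_7 & & & & & 1 & 1 & \mathbf{1} & 5 & 7.6
  \end{array}$
  \caption{An adjacency matrix in a broom ordering with $p=1$; blank entries are zero.  The diagonal is zero on the bristle set $\{v_1\}$ and one elsewhere.  The weights are those of Lemma~\ref{lem:weights}, with $T=4$ and $q=5$.}
  \label{fig:example}
\end{figure}

Rong et al.\ also characterized the class by a partition.  Our proof passes through it, so we recover that statement as well.

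\begin{definition}[\cite{rong-19}]\label{def:partition}
  A \emph{paired threshold partition} of $G$ is a partition $V(G)=I\uplus U$ such that
  \begin{enumerate}[(i)]
  \item $I$ is independent, $G[U]$ is a unit interval graph, and $G[N[I]]$ is a threshold graph;
  \item some umbrella ordering $\sigma$ of $G[U]$ makes $N(v)$ consecutive for all $v\in I$; and
  \item the first vertex $u$ of $\sigma$, if there is one, satisfies $N(I)\subseteq N[u]$.
  \end{enumerate}
\end{definition}

Since $N[u]\cap U$ is a clique, (ii) and (iii) force $N(I)$ to be a clique.  In their presence, by Proposition~\ref{prop:standard}, condition (i) just says that $I$ is nested.  We use it in this form.

\begin{theorem}\label{thm:characterization}
  For every graph $G$, the following statements are equivalent.
  \begin{enumerate}[(1)]
  \item $G$ is a paired threshold graph.
  \item $G$ has a bristle set.
  \item $G$ has a paired threshold partition.
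  \item $G$ has a broom ordering.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $(1)\Rightarrow(2)$  Order the vertices by weight, and let $I=\{v\mid w(v)<T_+/2\}$.  For a fixed $v$, condition~\eqref{eq:def} says that $w(u)$ lies in a certain interval.  So the vertices $u$ satisfying it, with $u=v$ allowed, form a consecutive set.  This set is $N(v)$ if $v\in I$ and $N[v]$ otherwise.  To see that $I$ is nested, let $u,v\in I$ with $w(u)\le w(v)$.  A neighbor $x$ of $u$ has $w(x)>T_+/2>w(v)$.  Replacing $u$ by $v$ thus neither lowers the sum nor raises the difference, and $x\in N(v)$.

  $(2)\Rightarrow(3)$  Take an ordering that fits a nested set $I$, and let $U=V(G)\setminus I$.  Its restriction to $U$ is an umbrella ordering, so we are done if $N(I)=\emptyset$.  Otherwise, take $b\in I$ with $N(b)=N(I)$.  This set is consecutive and misses $b$, so after a possible reversal it lies after $b$.  Let $L$ and $R$ be the parts of $U$ before and after $b$.  No $x\in L$ has a neighbor in $R$, since $N[x]$ is consecutive and misses $b$.  Hence $R$ followed by $L$ is an umbrella ordering $\sigma$ of $G[U]$.  For $v\in I$, the set $N(v)\subseteq R$ is still consecutive in $\sigma$.  Let $u$ be the first vertex of $R$.  Every $z\in N(b)$ satisfies $b<u\le z$ in the original ordering, and thus $u\in N[z]$.  Therefore $N(I)\subseteq N[u]$.

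  $(3)\Rightarrow(4)$  List $I$ by increasing neighborhoods, and append $\sigma$.  Only (B1) needs checking, so let $x<y<z$ with $xz\in E(G)$.  If $y\in I$, then $z\in N(x)\subseteq N(y)$.  If $x\in U$, then $yz\in E(G)$ because $\sigma$ is an umbrella ordering.  In the remaining case, $u\le y<z$ and $z\in N(I)\subseteq N[u]$, and $yz\in E(G)$ for the same reason.

  $(4)\Rightarrow(1)$  This is Lemma~\ref{lem:weights}.
\end{proof}

Theorem~\ref{thm:broom} follows from Theorem~\ref{thm:characterization} and Lemma~\ref{lem:weights}.

\section{Recognition}

It remains to find a bristle set.  In the three lemmas of this section, $G$ is a connected paired threshold graph that is not a unit interval graph.  For the analysis we fix a broom ordering $v_1,\ldots,v_n$ of $G$ and the least $p$ for which it satisfies Definition~\ref{def:broom}, with the corresponding sets $I$ and $U$.  Then $0<p<n$, because $G$ is not a unit interval graph.  The ordering fits $I$: for vertices of $I$ this is (B2), and for vertices of $U$ it follows from (B1) and (B3).  Let $a=v_{p+1}$.

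\begin{lemma}\label{lem:structure}
  We have $N(v_1)\subseteq\cdots\subseteq N(v_p)\subseteq N(a)$.  Moreover, $N[a]$ is a clique contained in $U$, and $v_{p+1}v_{p+2}\cdots v_n$ is a path.
\end{lemma}
\begin{proof}
  If $v_p$ were adjacent to $a$, then $N[v_p]$ would be consecutive, and we could decrease $p$.  Thus, for each $i\le p$, all neighbors of $v_i$ come after $v_{i+1}$, and (B1) gives $N(v_i)\subseteq N(v_{i+1})$.  It follows that $a$ has no neighbor in $I$, and $N[a]$ is a clique by (B3).  Finally, let $p<j<n$.  As $G$ is connected, it has an edge $v_iv_k$ with $i\le j<k$.  Then $v_jv_k\in E(G)$ by (B1), and $v_jv_{j+1}\in E(G)$ by (B3).
\end{proof}

In particular, all vertices of $I$ are dominated.  The next lemma says that we need not tell them apart from other dominated vertices.

\begin{lemma}\label{lem:superset}
  Let $D\supseteq I$ be a set of dominated vertices.  If $D$ is nested, then it is a bristle set.  If $x,y\in D$ have incomparable neighborhoods, then $D\setminus\{x\}$ or $D\setminus\{y\}$ is a bristle set.
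\end{lemma}
\begin{proof}
  Let $u\in D\setminus I$, and take $u'\ne u$ with $N(u)\subseteq N(u')$.  Since $u$ and $u'$ are nonadjacent,
  \[
    N(u)=N[u]\cap N(u')=N[u]\cap N[u'].
  \]
  One of these is an intersection of two consecutive sets, so $N(u)$ is consecutive.  Hence our ordering fits every set between $I$ and $D$, which proves the first assertion.  It also follows that $u$ cannot have neighbors on both sides, and so $u$ is an end of the path in Lemma~\ref{lem:structure}.  Thus
  \[
    I\subseteq D\setminus\{v_n\}\subseteq I\cup\{a\}.
  \]
  The last set is nested.  Therefore $D\setminus\{v_n\}$ is a bristle set, and $v_n\in\{x,y\}$.
\end{proof}

To find such a set $D$, sort the vertices by nondecreasing degree, breaking ties arbitrarily, and call the result the \emph{degree order}.  A vertex is a \emph{local minimum} if it precedes all its neighbors in this order.  No two local minima are adjacent.  For a vertex $c$, let $t(c)$ consist of the last three local minima in $N(c)$ in the degree order, or of all of them if there are fewer.  Define
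\begin{equation}\label{eq:D}
  D=\bigl\{v \bigm| \text{some } b\ne v \text{ belongs to } t(c) \text{ for all } c\in N(v)\bigr\}.
\end{equation}
Every $v\in D$ is dominated, since $N(v)\subseteq N(b)$.

\begin{lemma}\label{lem:degrees}
  The set $D$ in~\eqref{eq:D} contains $I$.
\end{lemma}
\begin{proof}
  All comparisons in this proof refer to the degree order.  Let $a'$ be the first vertex of the clique $N[a]$.  From $N[a]\subseteq N[a']$ and $d(a')\le d(a)$ we get $N[a']=N[a]$.  Thus $a'$ is a local minimum.  By Lemma~\ref{lem:structure}, $N(I)\subseteq N[a']\subseteq U$.  So $a'$ has no neighbor in $I$, and $N(I)\subseteq N(a')$.

  Given $v\in I$, let $b$ be the last local minimum in $(I\setminus\{v\})\cup\{a'\}$.  From $N(b)\subseteq N(a')$ and $d(b)\ge d(a')$ we get $N(b)=N(a')$.  So every $c\in N(v)$ is adjacent to both $a'$ and $b$.  By (B3), the set $N(c)\cap U$ is a union of two cliques, and hence contains at most one local minimum besides $a'$.  This vertex and $v$ are the only local minima in $N(c)$ that can come after $b$.  Therefore $b\in t(c)$, and $v\in D$.
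\end{proof}

The algorithm is given in Figure~\ref{fig:algorithm}.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.9\textwidth}\small
    \begin{enumerate}[1.]
    \item Delete all components that are unit interval graphs.  Answer ``yes'' if no component remains, and ``no'' if at least two remain.
    \item Compute the set $D$ in~\eqref{eq:D}, listed in the degree order.
    \item If $N(x)\subseteq N(y)$ whenever $y$ is the successor of $x$ in this list, the only candidate is $D$.  Otherwise, take one pair $x,y$ for which this fails; the candidates are $D\setminus\{x\}$ and $D\setminus\{y\}$.
    \item Answer ``yes'' if a candidate is a bristle set, and ``no'' otherwise.
    \end{enumerate}
  \end{minipage}}
  \caption{Recognition by testing at most two sets.}
  \label{fig:algorithm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
  By Theorem~\ref{thm:characterization}, we have to decide whether the input graph has a bristle set.  If the algorithm answers ``yes,'' then the graph left by step~1, which may be empty, has a bristle set.  Appending umbrella orderings of the deleted components shows that it is a bristle set of the input graph as well.

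  Conversely, suppose that the input graph has a bristle set.  Its non-isolated members have a common neighbor, so they lie in one component.  Every other component is a single vertex or misses the set, and hence has an umbrella ordering.  Thus step~1 leaves at most one component.  If it leaves one, then this is a paired threshold graph, with the inherited weights, and the three lemmas apply to it.  A pair found in step~3 has incomparable neighborhoods, because $N(x)\not\subseteq N(y)$ and $d(x)\le d(y)$.  By Lemmas~\ref{lem:superset} and~\ref{lem:degrees}, one of the candidates is a bristle set.

  As for the time, the degree order is obtained by bucket sort.  One scan of the adjacency lists finds the local minima, and a second finds the sets $t(c)$.  Deciding whether $v\in D$ amounts to intersecting $d(v)$ sets of size at most three.  To test whether a set is nested, we compare its successive members $x,y$ in the degree order, in $O(d(x)+d(y))$ time per pair.  To test whether some ordering fits a set, we apply Theorem~\ref{thm:c1p} to $n$ neighborhoods of total size at most $n+2m$.  Step~1 makes the latter test for the empty set in each component separately, and step~4 makes both tests at most twice.  The total is $O(n+m)$.
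\end{proof}

\begin{thebibliography}{9}

\bibitem{booth-76}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{chvatal-77}
V.~Chv\'atal and P.~L. Hammer.
Aggregation of inequalities in integer programming.
\emph{Annals of Discrete Mathematics}, 1:145--162, 1977.

\bibitem{kobayashi-22}
Y.~Kobayashi, Y.~Okamoto, Y.~Otachi, and Y.~Uno.
Linear-time recognition of double-threshold graphs.
\emph{Algorithmica}, 84(4):1163--1181, 2022.  arXiv:1909.09371.

\bibitem{looges-93}
P.~J. Looges and S.~Olariu.
Optimal greedy algorithms for indifference graphs.
\emph{Computers \& Mathematics with Applications}, 25(7):15--25, 1993.

\bibitem{ravanmehr-18}
V.~Ravanmehr, G.~J. Puleo, S.~Bolouki, and O.~Milenkovi\'c.
Paired threshold graphs.
\emph{Discrete Applied Mathematics}, 250:291--308, 2018.  arXiv:1603.09701.

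\bibitem{roberts-68}
F.~S. Roberts.
\emph{Representations of Indifference Relations}.
PhD thesis, Stanford University, 1968.

\bibitem{roberts-69}
F.~S. Roberts.
Indifference graphs.
In F.~Harary, editor, \emph{Proof Techniques in Graph Theory}, pages 139--146.  Academic Press, 1969.

\bibitem{rong-19}
G.~Rong, Y.~Cao, and J.~Wang.
Characterization and linear-time recognition of paired threshold graphs.
arXiv:1909.13029, 2019.  Conference version in the proceedings of WG 2020.

\end{thebibliography}

\end{document}
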